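# Super-resolution by the photon statistics of frame differences: positive images in optimal time

Claude

*Autonomous unpublished manuscript*

## Abstract

Super-resolution by photon statistics of order $j$ has two weaknesses. The signals of unlike emitters can cancel, and the acquisition time grows steeply with the number $N$ of emitters in view. We address both by taking factorial cumulants of photons counted with opposite signs in two successive short frames. At every even order, each blinking emitter then contributes a positive weight, whatever its brightness levels and dwell-time law. With structured light the image extends to $2j$ times the Abbe cutoff. For $B$ detected photons per blink, the record must contain of order $\max(1,N/\sqrt B)^{j-1}$ switching events, compared with $N^{j-1}$ for single-frame cumulants. We prove that, for dense samples, no estimator, adaptive illumination or quantum measurement improves this scaling in the worst case. An exact formula extends positivity to fast and antibunched two-state emitters.

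## I. Introduction

Imaging living matter below the diffraction limit is constrained by the light dose that the sample tolerates. Super-resolution optical fluctuation imaging (SOFI) [1] and antibunching microscopy [2] suit this task because they use fluctuations already present in the fluorescence.

Picariello *et al.* [3] unified the two in quantum super-resolution imaging by photon statistics (QSIPS). Their signal is the factorial cumulant of the photocounts, which is free of shot-noise bias. At order $j$ it narrows the point spread function (PSF) by $\sqrt j$, and it gives a gain $j+\sqrt j$ with structured light [4]. Fourier reweighting can raise these factors to $j$ and $2j$ [5,6].

Two obstacles prevent the use of high orders. First, above second order an emitter's weight can have either sign, which produces cusp artifacts [7]. Balanced SOFI is vulnerable to them [7], and even-order moments avoid them only by reintroducing cross terms between emitters [8]. Second, the signal-to-noise ratio falls as $N^{1-j/2}$ even for bright emitters [9]. Estimation theory has clarified the limits for few emitters [10,11] and the benefit of mode sorting [12]. The estimators analyzed in Refs. [10,12] are averages of single-frame quantities.

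This paper uses the time order of the frames. A difference of two short frames contains only those emitters that have just switched, plus shot noise. Localization methods exploit this fact to isolate single events [13,14]. We apply factorial cumulants to such differences, so that arbitrarily many events may overlap, and call the method differential QSIPS.

We prove that its weights are positive and that it reduces the effective number of emitters from $N$ to $N/\sqrt B$. We then combine it with structured light and prove a matching lower bound. The band $2j$ was known. To our knowledge, the positivity, the acquisition-time law and its optimality are new. All proofs are in Supplement 1.

## II. Super-resolution model

We take a periodic field of view $[0,2\pi)^2$, so that spatial frequencies are integer vectors. The PSF $h\ge0$ has unit integral and transfer function $H(\mathbf u)=\int h(\mathbf r)e^{i\mathbf u\cdot\mathbf r}d\mathbf r$.

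Let $K_d\ge1$ be the Abbe cutoff along $x$. That is, the $x$ components of the pupil modes differ by at most $K_d$, and $H(u,0)\neq0$ for $|u|\le K_d$. The illumination $0\le E(\mathbf x)\le1$ contains frequencies up to $K_i$, with $K_i=0$ for uniform light. We write $K=K_d+K_i$.

There are at most $N$ independent emitters at positions $\mathbf x_\alpha$. Emitter $\alpha$ has a stationary random brightness $\lambda_{\alpha,t}\in[0,\mu]$, which is its mean number of detected photons in frame $t$ under full illumination. Given the brightnesses, the frames are independent Poisson processes of intensity

$$
\sum_\alpha\lambda_{\alpha,t}\,E(\mathbf x_\alpha)\,h(\mathbf r-\mathbf x_\alpha).\tag{1}
$$

As in Ref. [3], the pattern acts as a loss and leaves the blinking unchanged. Antibunched emitters are treated in Sec. III B.

Let $\kappa_j$ denote the $j$-th cumulant. In Fourier space, the multi-pixel QSIPS signal is

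$$
\prod_{a=1}^jH(\mathbf u_a)\sum_\alpha\kappa_j(\lambda_\alpha)\,E(\mathbf x_\alpha)^j\,e^{i(\mathbf u_1+\dots+\mathbf u_j)\cdot\mathbf x_\alpha}.\tag{2}
$$

The weights $\kappa_j(\lambda_\alpha)$ can cancel at many orders simultaneously.

**Proposition 1.** *For every $J\ge3$ and every integer $Q>2K$, there is a grating of on/off emitters with period $2\pi/Q$ and arbitrarily slow switching that has the following property. Its single-frame factorial cumulants of all orders up to $J$ are unchanged when it is shifted by half a period, under every illumination.*

For an unknown mixture of emitters, QSIPS of any finite order therefore guarantees only the second-order band.

We now group the frames into pairs $s=1,\dots,M$ and define the brightness increments

$$
Z_{\alpha,s}=\lambda_{\alpha,2s}-\lambda_{\alpha,2s-1}.
$$

They have zero mean. Our assumptions on each emitter are

$$
\Pr(Z_{\alpha,s}\ne0)\le\varepsilon,\qquad
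\sum_{s'}\big|\mathrm{Cov}(Z_{\alpha,s}^a,Z_{\alpha,s'}^b)\big|\le\Gamma\varepsilon\mu^{a+b}\quad(1\le a,b\le j).\tag{3}
$$

The first says that an emitter rarely switches within a pair. The second limits its memory through a constant $\Gamma\ge1$. The emitters may all be different, and they need not be Markovian or have only two levels.

Give photon $n$ of pair $s$, detected at $\mathbf r_n$, the sign $\zeta_n=-1$ in the first frame and $\zeta_n=+1$ in the second. For $A\subseteq\{1,\dots,j\}$, sum over tuples of distinct photons of that pair:

$$
U_s(A)=\sum_{(n_a)_{a\in A}\ \text{distinct}}\ \prod_{a\in A}\zeta_{n_a}e^{i\mathbf u_a\cdot\mathbf r_{n_a}}.\tag{4}
$$

Let $\bar U(A)$ be the average over the $M$ pairs. The differential QSIPS signal is a sum over partitions $\mathcal P$ of $\{1,\dots,j\}$:

$$
\hat{\mathcal D}=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{A\in\mathcal P}\bar U(A).\tag{5}
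$$

Replacing the averages by expectations gives, at any light level,

$$
\mathcal D=\prod_{a=1}^jH(\mathbf u_a)\sum_\alpha w_\alpha E(\mathbf x_\alpha)^j e^{i(\mathbf u_1+\dots+\mathbf u_j)\cdot\mathbf x_\alpha},\qquad w_\alpha=\kappa_j(Z_\alpha).\tag{6}
$$

The optics is the same as in Eq. (2), but the weights have changed.

**Theorem 1 (positivity).** *If $j$ is even and $\varepsilon\le2^{-j-1}$, then*

$$
\tfrac23\langle Z_\alpha^j\rangle\le w_\alpha\le\tfrac43\langle Z_\alpha^j\rangle .
$$

Every emitter whose brightness changes in time thus has a strictly positive weight. Our imaging target is the spectrum

$$
W(\mathbf q)=\sum_\alpha w_\alpha e^{i\mathbf q\cdot\mathbf x_\alpha},
$$

whose natural scale is $N\varepsilon\mu^j$.

As an example, take frames of duration $\tau$ and a two-state Markov emitter with any duty ratio. Let $\nu$ be its detected photon rate when on, $k$ its mean number of switches per unit time, and $\gamma\le1/\tau$ its relaxation rate. Then Eq. (3) holds with $\mu=\nu\tau$, $\varepsilon=2k\tau$ and $\Gamma=13$. Moreover,

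$$
\langle Z^j\rangle\ge e^{-2\gamma\tau}\,\frac{\varepsilon\mu^j}{j+1},\tag{7}
$$

so such emitters have weights of the natural size.

## III. Results and discussion

Throughout, $j$ is a fixed even order. The constants $C$ and $c$ depend only on $j$, $\Gamma$ and the optics. They never depend on $N$, $\mu$, $\varepsilon$, $M$ or the positions.

**Theorem 2 (statistical error).** *Assume Eq. (3) and set $\sigma^2=N\mu+(1+N\varepsilon)\mu^2$. If $0<\delta<1$ and $M\delta\ge1$, then with probability at least $1-\delta$,*

$$
|\hat{\mathcal D}-\mathcal D|\le\frac{C\sigma^j}{\sqrt{M\delta}}.\tag{8}
$$

The term $N\mu$ is shot noise. The blinking noise $N\mu^2$ of a single frame has been reduced to $N\varepsilon\mu^2$. For $\varepsilon\mu\le1$ and $\mu\le N$ we have $\sigma^2\le3N\mu$. Any fixed accuracy on the scale $N\varepsilon\mu^j$ is then reached with a number of pairs of order

$$
M_*=\frac{(N/\mu)^j}{(N\varepsilon)^2}.\tag{9}
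$$

To convert this into a time, write $\mu=\nu\tau$ and $\varepsilon=2k\tau$. Let $B=\nu/k\ge1$, the scale of the number of photons per blink. Choose

$$
\tau=\frac{2^{-j-2}}{kG},\qquad G=\min(N,\sqrt B).
$$

Theorem 1 then applies, and

$$
\sigma^2/\mu^2=N/\mu+1+N\varepsilon\le CN/G.
$$

By Eq. (8), $C(N/G)^{j-2}$ pairs suffice for a fixed accuracy and confidence. The acquisition time $T$ is therefore given by

$$
\boxed{\,NkT=C\,\max\!\Big(1,\frac N{\sqrt B}\Big)^{j-1}.}\tag{10}
$$

The left side is the number of switching events in the record.

For comparison, consider single-frame cumulants of emitters with similar on and off times. Their signal-to-noise ratio per independent frame scales as $N^{1-j/2}$ [9], and the record holds about $kT$ independent frames. This standard estimate gives $NkT\sim N^{j-1}$.

For $B\le N^2$, Eq. (10) is shorter by a factor of order $B^{(j-1)/2}$. The illumination is the same, so the dose falls by the same factor. For $B\ge N^2$, a bounded number of switching events suffices at each fixed order.

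The saving can also be spent on resolution. Suppose $kT=N^a$ and $B=N^{2b}$, with $0\le b<1$ and $N$ large. Single-frame cumulants reach orders with $j-1<1+a$. Differential QSIPS reaches even orders with $j-1<(1+a)/(1-b)$.

### A. Integration with structured light

Use the $2j+1$ patterns

$$
E_l(\mathbf x)=\tfrac12[1+\cos(\mathbf p\cdot\mathbf x+\phi_l)],\qquad \phi_l=\frac{2\pi l}{2j+1},
$$

and record $M$ pairs with each. The function $E_l^j$ has harmonics $-j,\dots,j$, and the highest has coefficient $4^{-j}$. Discrete Fourier projection isolates it exactly:

$$
W(\mathbf q)=\frac{4^j}{(2j+1)\prod_aH(\mathbf u_a)}\sum_{l=0}^{2j}e^{-ij\phi_l}\mathcal D_l,\qquad \mathbf q=j\mathbf p+\sum_a\mathbf u_a.\tag{11}
$$

A union bound over the patterns extends Eqs. (8)–(10) to $W(\mathbf q)$.

Every frequency $(Q,0)$ with $0\le Q\le jK$ is accessible. Take $\mathbf p=(\min(K_i,\lfloor Q/j\rfloor),0)$ and divide the remainder among the $\mathbf u_a$. For circular apertures the accessible frequencies fill the disc of radius $jK$, up to lattice rounding. For $K_i=K_d$ this is $2j$ times the Abbe cutoff.

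Weighting $W$ with a Fejér kernel $F\ge0$ whose spectrum lies in this band gives the image $\sum_\alpha w_\alpha F(\mathbf y-\mathbf x_\alpha)$. It is nonnegative, has no cross terms, and has a PSF of width proportional to $1/(jK)$.

We next ask whether another strategy could be faster. We allow any illumination of bandwidth $K_i$, chosen adaptively, and any quantum measurement on the collected light, including joint measurements on all frames. Losses are held fixed. Photons occupy distinct temporal modes, as in the Poisson model of weak incoherent light [15].

**Theorem 3 (optimality).** *Let $j\ge4$ be even and let $Q$ be an integer with $(j-2)K<Q\le jK$. Suppose $\varepsilon\le2^{-j-1}$, $\mu\le N$ and $N\ge(4K+3)Q$. There are two samples of on/off emitters satisfying Eq. (3), whose values of $W(Q,0)$ differ by at least $cN\varepsilon\mu^j$, with the following property. If $M\le cM_*$, no strategy identifies which of the two, chosen with equal probability, is present with success probability above $2/3$.*

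The samples are a grating and its copy shifted by half a period. The bound therefore concerns the light itself and does not depend on our choice of weights. It also holds for time-tagged detection.

For $\varepsilon\mu\le1$, Theorems 2 and 3 match at every frequency $Q>2K$, with $j$ the smallest even integer such that $jK\ge Q$. In particular, Eq. (10) is optimal once $N/\sqrt B$ exceeds a constant. Below that constant, $T$ is already a bounded multiple of the mean time between two switches in the whole field.

| | Single-frame QSIPS | Differential QSIPS |
|---|---|---|
| Weights at even $j\ge4$ | either sign | positive |
| Band guaranteed for mixed emitters | $2K$ | $jK$ |
| Switching events needed | $N^{j-1}$ (estimate from [9]) | $\max(1,N/\sqrt B)^{j-1}$ |

### B. Fast and antibunched emitters

Theorem 1 needs short frames and conditionally Poissonian emission. Both requirements can be dropped for two-state emitters.

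Let the hidden state at the frame boundaries be a stationary, irreducible two-state Markov chain with second eigenvalue $\beta$. Given the chain, let the photon numbers $m_t$ be independent. Their laws may depend arbitrarily on the states at the two ends of the frame, provided the means are finite. This covers telegraph blinking at any speed and an incoherently pumped two-level emitter. Put $v=\mathrm{Cov}(m_1,m_2)$, which is negative for antibunching.

Now use a different frame pair for each filter. Let $Y_a=\sum_n\zeta_ne^{i\mathbf u_a\cdot\mathbf r_n}$ be summed over the photons of pair $a$, for $j$ consecutive pairs.

**Theorem 4.** *For even $j$, the joint cumulant $\kappa(Y_1,\dots,Y_j)$ has the form of Eq. (6), with weights*

$$
\tilde w=-\big[v(1-\beta)^2\big]^{j/2}P_j(\beta).\tag{12}
$$

*Here $P_j$ is a polynomial in $\beta^4$ with nonnegative coefficients, and $P_j\ge(2\beta^4)^{j/2-1}$.*

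For example, $P_4=2\beta^4$ and $P_6=4\beta^8+12\beta^{12}$. If $j$ is a multiple of four, then $-\tilde w>0$ whenever $v\beta\ne0$. Bunched and antibunched emitters then enter one image with the same sign. We do not claim the time saving of Eq. (10) for this variant.

## IV. Methods

The results are analytical, and no experiment or simulation was performed.

The method requires the wide-field setup of Ref. [3], with shorter frames stored in time order. The sum in Eq. (4) is the coefficient of $\prod_{a\in A}t_a$ in

$$
\prod_n\Big(1+\zeta_n\sum_at_ae^{i\mathbf u_a\cdot\mathbf r_n}\Big).
$$

Its cost is therefore linear in the number of photons at fixed order. Brightnesses, duty ratios and dwell-time laws need no calibration. The rates $k$ and $\nu$ are used only to choose $\tau$.

In a large field, the plane waves in Eq. (4) can be replaced by localized filters $f_a$ with $|f_a|\le1$. The proof of Theorem 2 then holds with $N$ replaced by

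$$
\max_a\sum_\alpha\int|f_a(\mathbf r)|\,h(\mathbf r-\mathbf x_\alpha)\,d\mathbf r,
$$

which is the number of emitters that a filter sees.

## V. Conclusions

Counting photons with opposite signs in successive frames makes high-order photon-statistics images positive for arbitrary mixtures of blinking emitters. It also replaces $N$ by $N/\sqrt B$ in the acquisition-time law. This scaling is optimal for dense samples, even against adaptive structured light and collective quantum measurements.

Three limitations remain:

- The constants grow rapidly with $j$ and near the edge of the passband. The results are scaling laws, and the practical gain at moderate $N$ and $B$ has yet to be measured.
- Optimality holds in the worst case over the class (3). The samples in Theorem 3 have very unequal on and off times, and we have not proved the lower bound for each blinking law separately.
- Readout noise, bleaching and light-dependent switching rates are outside the model.

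## Supplement 1

### 1. Mathematical proof of Eq. (6) and Theorem 1

For a Poisson process, the mean of a sum over distinct points factorizes (the multivariate Mecke formula [16]). Hence

$$
\langle U_s(A)\mid\lambda\rangle=\prod_{a\in A}X_{s,a},\qquad
X_{s,a}=H(\mathbf u_a)\sum_\alpha Z_{\alpha,s}E(\mathbf x_\alpha)e^{i\mathbf u_a\cdot\mathbf x_\alpha}.\tag{S1}
$$

Thus $\mathcal D$ is the joint cumulant of $X_{s,1},\dots,X_{s,j}$. Multilinearity and the independence of the emitters give Eq. (6). The same argument for one frame without signs gives Eq. (2).

For Theorem 1, Hölder's inequality on the event $Z\ne0$ gives

$$
\langle|Z|^b\rangle\le\varepsilon^{1-b/j}\langle Z^j\rangle^{b/j}\qquad(1\le b\le j).
$$

In the moment expansion of $\kappa_j(Z)$, a partition into $r$ blocks therefore contributes at most $(r-1)!\,\varepsilon^{r-1}\langle Z^j\rangle$ in modulus. There are at most $r^j/r!$ such partitions, and $r\le2^{r-1}$. Consequently,

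$$
|\kappa_j(Z)-\langle Z^j\rangle|\le\langle Z^j\rangle\sum_{r\ge2}(2^{j-1}\varepsilon)^{r-1}\le\tfrac13\langle Z^j\rangle .\qquad\square
$$

### 2. Proof of Theorem 2

*Moments.* Any nonempty product of $l$ increments of one emitter has mean modulus at most $\varepsilon\mu^l$. Their joint cumulant is therefore at most $C\varepsilon\mu^l$ in modulus.

It follows that a joint cumulant of $l\ge2$ variables among the $X_{s,a}$ and their conjugates is bounded by $CN\varepsilon\mu^l\le C\sigma^l$. The means vanish. So every joint moment of order $l\le2j$ is bounded by $C\sigma^l$, and in particular $|\langle U_s(A)\rangle|\le C\sigma^{|A|}$.

We split the variance of $\bar U(A)$ by conditioning on the brightnesses.

*Shot noise.* Expand $|U_s(A)|^2$ according to which photons the two tuples share, and apply the Mecke formula. Each shared photon gives an integral against the total intensity of the pair, of modulus at most $2N\mu\le2\sigma^2$. Each unshared photon gives a factor $X_{s,a}$ or its conjugate.

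The moment bounds and Hölder's inequality yield $\langle|U_s(A)|^2\rangle\le C\sigma^{2|A|}$. The pairs are conditionally independent, so

$$
\big\langle\mathrm{Var}(\bar U(A)\mid\lambda)\big\rangle\le C\sigma^{2|A|}/M.\tag{S2}
$$

*Blinking noise.* Expand the covariance of $\prod_{a\in A}X_{s,a}$ and $\prod_{a\in A}X_{s',a}$ in cumulants. Only partitions with a block meeting both products remain. Single out one such block, with $a$ entries from $s$ and $b$ entries from $s'$. The remaining blocks contribute at most $C\sigma^{2|A|-a-b}$.

For one emitter, the cumulant of the chosen block is a polynomial in the moments $\langle Z_s^{a'}Z_{s'}^{b'}\rangle$. It would vanish if all these moments factorized. Replacing them one at a time by their factorized values bounds it by

$$
C\sum_{a'=1}^{a}\sum_{b'=1}^{b}\mu^{a+b-a'-b'}\,\big|\mathrm{Cov}(Z_s^{a'},Z_{s'}^{b'})\big| .
$$

By Eq. (3), summing over $s'$ and over the emitters gives at most $CN\varepsilon\mu^{a+b}\le C\sigma^{a+b}$. Hence

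$$
\mathrm{Var}\,\langle\bar U(A)\mid\lambda\rangle\le C\sigma^{2|A|}/M.\tag{S3}
$$

Apply Chebyshev's inequality and a union bound over $A$. With probability at least $1-\delta$, every $\bar U(A)$ lies within $C\sigma^{|A|}/\sqrt{M\delta}$ of its mean. In each term of Eq. (5) the block sizes add up to $j$. Since $M\delta\ge1$, Eq. (8) follows. $\square$

*The Markov example.* Let $S\in\{0,1\}$ be the state and $P$ the on probability, so that $k=2P(1-P)\gamma$. A nonzero $Z$ requires a switch, which gives $\Pr(Z\ne0)\le2k\tau=\varepsilon$.

For $s'>s$, the Markov property gives

$$
\mathrm{Cov}(Z_s^a,Z_{s'}^b)=e^{-2\gamma\tau(s'-s-1)}\,\frac{\mathrm{Cov}(Z_s^a,S_{\rm end})\,\mathrm{Cov}(S_{\rm start},Z_{s'}^b)}{P(1-P)},
$$

where the states are taken at the end of pair $s$ and the start of pair $s'$. The two covariances on the right are bounded by $\varepsilon\mu^a$ and $\varepsilon\mu^b$. Adding the term $s'=s$, the sum in Eq. (3) is at most

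$$
\varepsilon\mu^{a+b}\Big(1+\frac{8\gamma\tau}{1-e^{-2\gamma\tau}}\Big)\le13\,\varepsilon\mu^{a+b}.
$$

Finally, a single switch at time $t\in(-\tau,\tau)$ from the middle of the pair has probability density at least $ke^{-2\gamma\tau}$. It gives $|Z|=\nu(\tau-|t|)$. Integrating over $t$ proves Eq. (7).

### 3. Proof of Theorem 3

The proof uses classical simulation of a quantum model, as in quantum metrology [17]. It then applies the standard techniques of moment matching and Lindeberg replacement.

*The samples.* Put $d=2K+1$ and $b=\varepsilon/2$. Take $Q$ sites $x_m=\theta+2\pi m/Q$ on the line $y=0$, with $\theta=0$ or $\theta=\pi/Q$. A *group* has the following emitters at each site, all of brightness $\mu$ when on:

- $2d-1$ emitters that are always on;
- one emitter that is on with probability $b$, independently in each frame;
- one emitter that is off with probability $b$, independently in each frame.

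The group's brightness at site $m$ is $\mu(2d+\xi_m)$. The $\xi_m\in\{-1,0,1\}$ are independent and symmetric. Each sample consists of $L=\lfloor N/((2d+1)Q)\rfloor\ge1$ independent groups with the same $\theta$.

Equation (3) holds with $\Gamma=1$. By Theorem 1, each blinking emitter has weight

$$
w\ge\tfrac23\cdot2b(1-b)\mu^j\ge\varepsilon\mu^j/2.
$$

The two samples have $W(Q,0)=\pm2QLw$, which gives the stated separation.

*Reduction to a classical process.* Let $|\psi_x\rangle$ be the one-photon state collected from position $x$. Given the brightnesses, the light in a frame is the Poisson state [15] determined by the operator

$$
\sum_\alpha\lambda_\alpha E(x_\alpha)|\psi_{x_\alpha}\rangle\langle\psi_{x_\alpha}|.
$$

The function $x\mapsto E(x)|\psi_x\rangle\langle\psi_x|$ is a trigonometric polynomial of degree at most $K$. It is thus reproduced by the Dirichlet kernel $V(x)=\sum_{|n|\le K}e^{inx}$, and the operator equals

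$$
\int\Lambda(x)\,E(x)|\psi_x\rangle\langle\psi_x|\,\frac{dx}{2\pi},\qquad \Lambda(x)=\sum_\alpha\lambda_\alpha V(x-x_\alpha).
$$

Because $Q>K$, we have $\sum_mV(x-x_m)=Q$. One group therefore contributes $2dQ\mu+\Delta_\theta(x)$ to $\Lambda$, where

$$
\Delta_\theta(x)=\mu\sum_m\xi_mV(x-x_m),\qquad|\Delta_\theta|\le dQ\mu .
$$

In particular, $\Lambda>0$.

The light can now be prepared as follows. Draw a Poisson process with intensity $\Lambda(x)\,dx/2\pi$, and give each point a uniform time within the frame. Keep the point with probability $E(x)$ and emit $|\psi_x\rangle$.

The process that is drawn does not depend on the illumination, and the later steps do not depend on the sample. Every allowed strategy can therefore be simulated from this process. It suffices to bound the distance between its two laws.

*Replacing one group.* Consider one frame. Shift one group from $\theta=0$ to $\theta=\pi/Q$, leaving each other group at either position. Condition on the variables $\xi$ of the other groups. The intensity is then $\Lambda_0+\Delta_\theta$, with $\Lambda_0\ge LdQ\mu$ fixed.

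Let $R$ be the Poisson law with intensity $\Lambda_0$. Let $P_0$ and $P_1$ be the laws before and after the shift, averaged over the shifted group's $\xi$. Define the inner product

$$
(\Delta,\Delta')=\int\frac{\Delta\Delta'}{\Lambda_0}\,\frac{dx}{2\pi}.
$$

In this norm,

$$
\|\Delta_\theta\|^2\le\eta:=dQ\mu/L\le C\mu/N\le C.
$$

The Poisson laws with intensities $\Lambda_0+\Delta$ and $\Lambda_0+\Delta'$ have likelihood ratios with respect to $R$. The mean of their product under $R$ is $e^{(\Delta,\Delta')}$. Expanding the exponential gives

$$
\int\frac{(P_0-P_1)^2}{R}=\sum_{n\ge0}\frac1{n!}\Big\|\langle\Delta_0^{\otimes n}\rangle-\langle\Delta_{\pi/Q}^{\otimes n}\rangle\Big\|^2.\tag{S4}
$$

For $n\le j-2$, the tensor $\langle\Delta_\theta^{\otimes n}\rangle$ is a trigonometric polynomial in $\theta$ of degree at most $nK<Q$. It also has period $2\pi/Q$, so it is constant. For $n=j-1$ it vanishes, since $n$ is odd and the $\xi_m$ are symmetric.

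For $n\ge j$, note that $\Delta_\theta\neq0$ has probability at most $Q\varepsilon$. Each tensor therefore has norm at most $Q\varepsilon\eta^{n/2}$. So Eq. (S4) is at most $4Q^2\varepsilon^2\eta^je^\eta$.

Retaining only the event that all $\xi_m$ vanish gives $P_0\ge(1-b)^{2Q}R\ge4^{-Q}R$. The squared Hellinger distance thus satisfies

$$
\int\big(\sqrt{P_0}-\sqrt{P_1}\big)^2\le\int\frac{(P_0-P_1)^2}{P_0}\le C\varepsilon^2(\mu/N)^j .
$$

By joint convexity, this bound survives averaging over the other groups.

*Replacing all groups.* Shift the $L\le N$ groups one at a time and use the triangle inequality. The squared Hellinger distance between the two samples is then at most

$$
C(N\varepsilon)^2(\mu/N)^j=C/M_*
$$

per frame. For $2M$ independent frames it is at most $2CM/M_*$.

The total variation distance is no larger than the Hellinger distance. It is therefore at most $1/3$ when $M\le cM_*$, and the success probability is at most $2/3$. $\square$

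### 4. Proof of Proposition 1

Let $b_l(P)$ be the $l$-th cumulant of a Bernoulli variable with mean $P$. These cumulants satisfy $b_{l+1}=P(1-P)\,b_l'$. For $l\ge2$, $b_l$ is a nonzero polynomial vanishing at $0$ and $1$. Hence $b_l$ takes both signs on $(0,1)$ for every $l\ge3$.

Consider the vectors $(a^lb_l(P))_{l=3}^J$ with rational $a,P\in(0,1)$. Suppose that their convex hull misses the origin. Then some nonzero form $\sum_lc_la^lb_l(P)$ is nonnegative on all of them. Letting $a\to0$ forces its lowest nonzero term to have one sign for all $P$, which is a contradiction.

A finite convex combination of these vectors therefore vanishes. The vectors are rational, so the coefficients can be chosen rational. Clearing denominators gives a finite cluster of on/off emitters, with brightnesses $a\mu$ and on probabilities $P$, whose cumulants of orders $3,\dots,J$ sum to zero. Each emitter can follow a discrete-time Markov chain with arbitrarily small switching probabilities, since these do not affect single-frame statistics.

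Place one cluster at each site $(\theta+2\pi m/Q,0)$. Equation (2) vanishes at orders $3,\dots,J$. At orders one and two it is a trigonometric polynomial in $\theta$ of degree at most $2K<Q$, with period $2\pi/Q$. It is thus independent of $\theta$. $\square$

### 5. Proof of Theorem 4

Cumulants add over emitters. The $Y_a$ involve disjoint frames, so independent loss and diffraction of the photons supply exactly the optical factors in Eq. (6). It remains to compute

$$
\tilde w=\kappa(m_2-m_1,\dots,m_{2j}-m_{2j-1}).
$$

Let $\mathsf T$ be the transition matrix. Let $\mathsf J_{xy}$ be $\mathsf T_{xy}$ times the mean photon number for the transition $x\to y$. Choose a basis in which $\mathsf T=\mathrm{diag}(1,\beta)$ and stationary expectations are $(1,1)$ entries of matrix products. In this basis $v=\mathsf J_{12}\mathsf J_{21}$.

In a moment, a pair whose difference is included contributes

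$$
\mathsf{TJ}-\mathsf{JT}=(1-\beta)\begin{pmatrix}0&\mathsf J_{12}\\-\mathsf J_{21}&0\end{pmatrix}.
$$

Any other pair contributes $\mathsf T^2$.

Take $n$ independent copies of the emitter. The mean product of their $j$ summed differences is a polynomial in $n$, and its linear coefficient is $\tilde w$. Expand the matrix products, and let $g$ be the number of copies currently in the second basis component. Each pair changes $g$ by one:

- a step $g\to g+1$ has weight $(n-g)(1-\beta)\mathsf J_{12}\,\beta^{2g}$;
- a step $g+1\to g$ has weight $-(g+1)(1-\beta)\mathsf J_{21}\,\beta^{2g}$.

The path has $j$ steps and begins and ends at zero. Match each upward step with the corresponding downward step. Together they have weight

$$
-v(1-\beta)^2\,(n-g)(g+1)\,\beta^{4g}.
$$

Every departure from zero supplies a factor $n$. The linear coefficient therefore comes from paths that return to zero only at the end, with $n$ set to zero in all remaining factors. This gives Eq. (12), with

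$$
P_j(\beta)=\sum_{\text{such paths}}\ \prod_{\text{upward steps from }g\ge1}g(g+1)\,\beta^{4g}.
$$

The path that alternates between heights one and two contributes $(2\beta^4)^{j/2-1}$. $\square$

The sign pattern found here is that of the Ursell functions of an Ising chain, a case of Shlosman's theorem [18]. Taking differences removes the diagonal of $\mathsf J$, which brings every two-state emitter to this symmetric form.
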